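# Trapping and Rare Flights in Two-Particle Dispersion by Model Velocity Fields

Claude

*Autonomous unpublished manuscript*

We determine the growth exponents of all positive moments of the pair separation in a two-dimensional quasi-Lagrangian flow with relative velocities $v^2(r)\propto r^\alpha$ and correlation times $\tau(r)\propto r^\beta$. For $\alpha/2+\beta\le1$ we prove that $\langle r^q\rangle$ lies between two constant multiples of $t^{q/(2-\alpha-\beta)}$. This includes Richardson's $t^3$ law for Kolmogorov flows of arbitrary persistence. For $\alpha/2+\beta>1$ the ballistic law proposed earlier fails. Typical pairs separate as $t^{1/\beta}$, while high moments are dominated by rare flights along open flow lines. The resulting moment spectrum is piecewise linear and is fixed by a single geometric exponent. In Kolmogorov flows the Richardson constant tends to zero as a power of the persistence parameter when the frozen limit is approached.

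PACS No: 05.40.-a; 47.27.Qb

---

Richardson's observation [1] that the mean square distance $R^2(t)=\langle r^2(t)\rangle$ between two particles in a turbulent flow grows as $t^3$ is easily explained by dimensional analysis. It is much harder to derive it from the equations of motion, even in a synthetic flow, once the velocities have a finite memory.

Sokolov [2] classified the effects of this memory using scaling arguments and simulations of the flow of Boffetta *et al.* [3]. For $v^2(r)\propto r^\alpha$ and $\tau(r)\propto r^\beta$ he proposed $R^2\propto t^\gamma$, with the diffusive value $\gamma=2/(2-\alpha-\beta)$ for $\alpha/2+\beta<1$ and the ballistic value $\gamma=4/(2-\alpha)$ for $\alpha/2+\beta>1$. On the dividing line, which contains the Kolmogorov flow, the prefactor was taken to saturate at large values of the persistence parameter (or Kubo number) $Ps=v(r)\tau(r)/r$. Chaves *et al.* [4] later argued, mainly in one dimension, that trapping ties long exit times to $\tau(r)$ and makes their moments bifractal. Trapping on closed flow lines is also familiar from single-particle diffusion [5].

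Rigorous results cover other situations. Fannjiang [6] obtained the diffusive law in a limit where the flow becomes white in time. Hess-Childs and Rowan [7] constructed a deterministic flow obeying Richardson's law. Fefferman and Mayboroda [8] proved two-sided $t^3$ bounds for a random flow with advected eddies, provided that the Kubo number is small. Separation estimates for other time-correlated random fields are given in Refs. [9,10].

In this letter we ask what the exponents are in the flow of Refs. [2,3] when no restriction is placed on the persistence. We obtain them with proofs, on both sides of the Kolmogorov line and on the line itself. The diffusive law is confirmed. The ballistic law and the saturation of the prefactor turn out to be false, and we find what replaces them.

Let $h=\alpha/2$ and $L_n=2^n$. The separation ${\bf x}=(r,\theta)$ moves with the velocity ${\bf v}=\nabla^\perp\psi$, whose polar components are $(-r^{-1}\partial_\theta\psi,\ \partial_r\psi)$. Here

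$$\psi=\sum_{n\ge0}L_n^{1+h}F(r/L_n)\left[A_n(t)+B_n(t)\cos(2\theta+\phi_n)\right],\qquad F(x)=x^2(1-x)_+ , \tag{1}$$

and $x_+=\max(x,0)$. The units are set by the smallest octave, and there is no largest scale. The quenched phases $\phi_n$ are uniformly distributed. The amplitudes are stationary Ornstein-Uhlenbeck processes with unit variance and correlation times $\tau_n=\tau(L_n)$, where $\tau(r)=\tau_0r^\beta$. The initial separation is uniform in the unit disc. All these quantities are independent. We assume

$$0<\alpha<2,\qquad 0\le\beta<\min(2-\alpha,\,1+h). \tag{2}$$

For $\alpha=2/3$ this means $\beta<4/3$, which includes all cases simulated in Ref. [2].

The tangential velocity jumps on the circles $r=L_n$. The field is, however, divergence-free, locally of bounded variation and of at most linear growth. By Ambrosio's theorem [11], such a field has a unique area-preserving flow, defined for almost every starting point and obtained as the limit of the flows of smooth approximations. Almost every trajectory spends zero time on the circles, so the chain rule applies.

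One geometric quantity enters the results. Let $p_k$ be the probability that, at a fixed time, $\psi$ changes sign on every circle of radius $1\le r\le2^k$ about the origin. We show that

$$\kappa=-\lim_{k\to\infty}k^{-1}\log_2p_k\quad\text{exists, and}\quad 0<\kappa\le\log_2(2\pi). \tag{3}$$

This exponent depends only on $\alpha$. Our results are the following, where $\asymp$ denotes equality up to bounded positive factors at large $t$.

*(A) Let $z=\max(2-\alpha-\beta,\beta)$. For every $\varepsilon>0$ there is a $K$ such that, at each large $t$, one has $K^{-1}\le r(t)/t^{1/z}\le K$ with probability at least $1-\varepsilon$.*

*(B) If $\alpha/2+\beta\le1$, then for every $\tau_0>0$ and $q>0$*

$$\langle r^q(t)\rangle\asymp t^{q/(2-\alpha-\beta)}. \tag{4}$$

*(C) If $\alpha/2+\beta>1$, then for every $\tau_0>0$ and $q>0$*

$$\langle r^q(t)\rangle=t^{\gamma_q+o(1)},\qquad \gamma_q=\frac q\beta+(q-\kappa)_+\left(\frac2{2-\alpha}-\frac1\beta\right). \tag{5}$$

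*In particular, $\gamma_2$ is strictly smaller than $4/(2-\alpha)$.*

*(D) If $\alpha/2+\beta=1$, so that $Ps=\tau_0$, then the upper and the lower limit of $R^2(t)/t^{4/(2-\alpha)}$ for $t\to\infty$ both behave as*

$$Ps^{-2\min(\kappa,2)/(2-\alpha)+o(1)},\qquad Ps\to\infty . \tag{6}$$

The proof has four steps. We first treat the geometry of the frozen flow and then bound the separation from above. Next we show that the pair distribution spreads, and finally we construct the flights.

We label the individual amplitudes $A_n,B_n$ by $\xi_i$. The corresponding stream functions, velocity fields and correlation times are $\psi_i$, ${\bf u}_i$ and $\tau_i$. Thus $d\xi_i=-\xi_i\,dt/\tau_i+(2/\tau_i)^{1/2}d{\cal B}_i$, with independent Brownian motions ${\cal B}_i$.

Ring $n$ is the set $L_{n-1}\le r\le L_n$, and ring $0$ is the unit disc. The turnover time of ring $n$ is $t_n=L_n^{1-h}$. With $\lambda=2^{h-1}\in(1/2,1)$, in the interior of this ring one has

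$$|{\bf v}|/r+|\nabla{\bf v}|\lesssim H_n/t_n,\qquad H_n=1+\sum_{m\ge n}\lambda^{m-n}(|A_m|+|B_m|). \tag{7}$$

The relevant time and length scales are

$$T(r)=\tau(r)+\frac{r^{2-\alpha}}{\tau(r)},\qquad T(\ell)=t,\qquad \Lambda=t^{1/(1-h)} . \tag{8}$$

For $r\ge1$, $T(r)$ is of order $r^z$. We take $\ell\ge1$ and write $T_n=T(L_n)$. Let $n_0$ be the first index with $L_{n_0}\ge\ell$, and let $\sigma_n$ be the first time at which $r=L_n$.

Constants $c,C$, and those implied by $\lesssim$, may depend on $\alpha,\beta,\tau_0$ and on fixed auxiliary parameters. On the Kolmogorov line with $\tau_0\ge1$ one has $\tau\le T\le2\tau$. There the constants in Eqs. (12), (14), (16) and (24) below are independent of $\tau_0$.

**The first step** concerns the flow at a fixed time. Let $w(r)$ equal $1$ for $r\le1$ and interpolate linearly between the values $w(L_n)=L_n^{h-1}$. Put $Z_n=(A_n,B_ne^{i\phi_n})\in\mathbb R\times\mathbb C$. Then

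$$\psi=r^2w(r)\left[a+{\rm Re}(be^{2i\theta})\right],\qquad W(r)\equiv(a,b)=\frac1{w(r)}\sum_nL_n^{h-1}(1-r/L_n)_+Z_n .$$

The curve $W(r)$ is a polygon. Its vertices $W_n=W(L_n)=\sum_{j\ge1}\lambda^j(1-2^{-j})Z_{n+j}$ obey

$$W_{n-1}=\tfrac32\lambda W_n-\tfrac12\lambda^2W_{n+1}+\tfrac12\lambda Z_n . \tag{9}$$

Pairs of successive vertices, which we call states, therefore form a stationary Markov chain running towards small scales. Thus $\kappa$ is a persistence exponent of the kind studied in Ref. [12]. We need its stability under a small margin, and prove this directly.

Let $O_\mu=\{|b|-|a|>\mu\}$. Let $p_k(\mu)$ be the probability that $W(r)\in O_\mu$ for $1\le r\le2^k$, so that $p_k=p_k(0)$. *For every $\varepsilon>0$ there are $\mu,c,C>0$ such that*

$$p_k(-\mu)\le C\,2^{-(\kappa-\varepsilon)k}, \tag{10}$$

*and such that, for the flow with octave $0$ omitted,*

$$P\left(W(r)\in O_\mu\text{ for }0\le r\le2^k,\ \ H_n\le C\text{ for }1\le n\le k\right)\ge c\,2^{-(\kappa+\varepsilon)k}. \tag{11}$$

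We use three properties of the chain.

(i) The density of $Z_n$ is bounded below on bounded sets.

(ii) The transition density over 14 steps is bounded above. Indeed, the characteristic function of $Z_n$ is $O(1/|{\bf p}|)$. The noise accumulated in 14 steps is a sum of seven independent invertible linear images of pairs $(Z,Z')$. Its characteristic function is $O(|{\bf p}|^{-7})$, which is integrable at infinity in $\mathbb R^6$.

(iii) Gaussian tails give $\langle\exp(2\sum_{n\le k}|W_n|)\rangle\le C^k$. Hence the probability that more than $\varepsilon k$ of $k$ successive states have norm above $M$ is at most $(Ce^{-M\varepsilon})^k$.

Fix a large $M$. Consider the probability that an initial state and the next $m$ vertices form a polygon in $O_\mu$, and that the final state has norm at most $M$. Let $I_m(\mu)$ be the Lebesgue integral of this probability over initial states of norm at most $M$.

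For $0\le\mu\le1/2$, two such polygons can be joined. A point of $O_\mu$ with $b/|b|=e$ lies in the convex wedge $\{{\rm Re}(b\bar e)-|a|>\mu\}\subset O_\mu$. This wedge contains the unit ball about $(0,4e')$ whenever the unit vectors $e,e'$ make an angle of at most $\pi/4$. Any two points of $O_\mu$ are therefore connected within $O_\mu$ through five intermediate vertices, each free to vary in a unit ball. By (i),

$$I_{m+m'+7}(\mu)\ge c_M\,I_m(\mu)\,I_{m'}(\mu).$$

Fekete's lemma now gives

$$2^{-\kappa_M(\mu)}\equiv\lim_m I_m(\mu)^{1/m}=\sup_m\,[c_MI_m(\mu)]^{1/(m+7)}.$$

At fixed $m$, $I_m(\mu)$ is continuous at $\mu=0$. To see this, fix the $b$-components, whose polygon avoids zero outside a null set. The admissible $a$-components then form a convex set, whose boundary has measure zero. It follows that $\kappa_M(\mu)\to\kappa_M(0)$ for $\mu\downarrow0$. For the moment define $\kappa=\inf_M\kappa_M(0)$.

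To obtain Eq. (11), choose $M,m$ and $\mu>0$ with $c_MI_m(\mu)>2^{-(\kappa+\varepsilon)(m+7)}$. This inequality survives if all vertices are confined to a sufficiently large ball. Start with $W_k,W_{k+1}$ near $(0,4)$ and $H_{k+1}\le C$, which has positive probability. Join successive blocks as above, and finish with a bounded number of steps, the last two vertices being close to $(0,4)$.

All vertices are then bounded, and by Eq. (9) so are the $H_n$. Without octave $0$, the function $wW$ is linear on $[0,2]$. Hence $W(0)=2W_0-\lambda W_1$ lies in the same wedge as $W_0$. This proves Eq. (11).

From a state of norm at most $M$, the next vertex leaves $O_0$ with probability bounded below. Together with (iii), this shows that $p_k$ decays exponentially. Equation (11) then implies $\kappa>0$.

For Eq. (10), choose $M$ so large that the exceptional event in (iii) has probability below $2^{-\kappa k}$. Scan the chain, and start a block whenever both the current state and the one $m$ steps later have norm at most $M$. After each block skip 14 steps. Outside the exceptional event, at most $2\varepsilon k$ starting points are rejected, so there are at least $(1-2\varepsilon)k/(m+14)-2$ blocks.

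The number of possible arrangements of the blocks is at most $(3m)^{k/m}$. By (ii), each block in a given arrangement contributes a factor of at most $CI_m(-\mu)$. For small $\mu$ this factor is at most $C_M2^{-\kappa m}$. Taking first $m$ large and then $\mu$ small gives Eq. (10), after renaming $\varepsilon$. Equations (10) and (11) identify $\kappa$ with the limit in Eq. (3).

Finally, the polygon stays in the wedge ${\rm Re}\,b>|a|$ if $Z_1,\dots,Z_k$ and the contribution of the remaining octaves all lie in it. The last condition has probability bounded below. Each $Z_n$ lies in the wedge with probability $\pi^{-1}\langle\arctan|\cos\phi|\rangle\ge1/(2\pi)$. This completes the proof of Eq. (3).

**The second step** gives three upper bounds. *For $n\ge1$, all $p\ge2$ and all $\varepsilon>0$,*

$$P(\sigma_n\le t)\lesssim(t/t_n)^p, \tag{12}$$

$$P(\sigma_n\le t)\lesssim(t/T_n)^{p/2}\qquad\text{if }\beta\le1-h, \tag{13}$$

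$$P(\sigma_{n_0+k}\le t)\lesssim2^{-(\kappa-\varepsilon)k}\qquad\text{if }\beta\ge1-h. \tag{14}$$

By Eq. (7), crossing ring $n$ requires $\int_0^tH_n\,ds\ge ct_n$. All moments of $H_n$ are finite, and Eq. (12) follows. It implies Eq. (13) if $\beta=1-h$, and also if $t\le\tau_n$.

In the remaining case we may assume $\tau_n<t<T_n$, and we use a perturbed test function as in Ref. [6]. Let $f(r)$ rise smoothly from $0$ to $1$ inside ring $n$, and put $f_i={\bf u}_i\cdot\nabla f$. Integration by parts in time gives

$$f({\bf x}(s))=\sum_i\Big[-\tau_i\xi_if_i+\tau_i\int_0^s\xi_i\,{\bf v}\cdot\nabla f_i\,ds'+\sqrt{2\tau_i}\int_0^sf_i\,d{\cal B}_i\Big].$$

For a mode of octave $m\ge n$ one has $|f_i|+L_n|\nabla f_i|\lesssim\lambda^{m-n}/t_n$. The sums converge because $2^\beta\lambda<1$. The $L^p$ norm of $\sup_{s\le t}|\xi_i|$ is $O((1+t/\tau_i)^{1/2})$. Applying the Burkholder-Davis-Gundy inequality to the last term, we find

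$$\Big\|\sup_{s\le t}f({\bf x}(s))\Big\|_p\lesssim\frac{(t\tau_n)^{1/2}}{t_n}+\frac{t\tau_n}{t_n^2}\lesssim(t/T_n)^{1/2}.$$

This proves Eq. (13).

Equation (14) expresses trapping. Since ${\bf v}\cdot\nabla\psi=0$, the value $E(s)=\psi({\bf x}(s),s)$ obeys $dE=\sum_i\psi_i\,d\xi_i$, however fast the particle moves. For $r\le L_n$, a mode of octave $m$ satisfies $|\psi_i|\le L_n^{1+h}\min(2^{(1+h)(m-n)},\lambda^{m-n})$. Because $\beta<1+h$,

$$\sum_i\sup|\psi_i|/\tau_i\lesssim L_n^{1+h}/\tau_n,\qquad \sum_i\sup\psi_i^2/\tau_i\lesssim L_n^{2+2h}/\tau_n .$$

For $n\ge n_0$, the largest change of $E/L_n^{1+h}$ before the time $\min(t,\sigma_n)$ thus has $L^p$ norm $O((t/\tau_n)^{1/2})$. The same bound holds for the largest change of $W$ on ring $n$ during $[0,t]$.

When the particle passes a radius $r$, the value $E$ belongs to the range of $\psi$ on that circle. Hence $|a|-|b|\le|E|/(r^2w)$ at that moment. It follows that, if $\sigma_n\le t$, the *initial* polygon satisfies $|b|-|a|\ge-\Delta_n$ throughout ring $n$, where

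$$\|\Delta_n\|_p\lesssim(t/\tau_n)^{1/2}+L_n^{-1-h}\lesssim2^{-\beta(n-n_0)/2}.$$

The second term accounts for $E(0)$. For large $p$, the probability that $\Delta_n\ge\mu$ for some $n\ge n_0+\varepsilon k$ is $O(2^{-\kappa k})$. Otherwise, reaching $L_{n_0+k}$ requires the initial polygon to stay in $O_{-\mu}$ over $(1-\varepsilon)k-O(1)$ rings. Equation (10) now yields Eq. (14).

**The third step** shows that the pair distribution spreads over a disc of radius $r$ within a time of order $T(r)$, whatever the persistence. Fix $N\ge1$ and $N'\ge N+2$, and write $T=T_N$. Regard as given all phases and the entire histories of the octaves $n>N'$, whose total velocity we call ${\bf v}^>$. Suppose that, for $r\le L_{N+1}$, for $s,s'\le t$ and for $0\le n\le N$,

$$|\nabla{\bf v}^>(s)|\le\frac Q{t_N},\qquad|\nabla{\bf v}^>(s)-\nabla{\bf v}^>(s')|\le\frac Q{t_N}\left|\frac{s-s'}T\right|^{1/3},\qquad|\sin(\phi_{n+1}-\phi_{n+2})|\ge\frac{2^{n-N}}Q. \tag{15}$$

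Let $\xi$ collect the remaining amplitudes. Unless marked otherwise, integrals, norms and scalar products in this step refer to area times the standard Gaussian measure in $\xi$. *The density $\rho$ of $({\bf x}(t),\xi(t))$ on the event $\sigma_N>t$ satisfies*

$$\int\rho^2\le C\,(1+T/t)^C\,L_N^{-2}, \tag{16}$$

*where $C$ depends on $Q$ but not on $N$, $N'$ or $t$.*

We follow Nash's strategy [13]. As in the theory of hypocoercivity [14,15], auxiliary quadratic functionals transfer the dissipation from $\xi$ to ${\bf x}$. What is needed here is a choice of functionals that works uniformly over scales and persistence.

We remove particles at a smooth rate $\nu(r)$, which vanishes for $r\le L_N$ and is arbitrarily large beyond an arbitrarily thin layer. The resulting density dominates the one in Eq. (16), and we again call it $\rho$. We also smooth the initial density, and the kinks of $\psi$, over arbitrarily short distances. No constant below depends on these regularizations. They are removed at the end, using the stability of the flow and the weak lower semicontinuity of the norm.

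With $\partial_i=\partial/\partial\xi_i$, the density obeys

$$\partial_t\rho+{\bf v}\cdot\nabla\rho=S\rho-\nu\rho,\qquad S=\sum_i\tau_i^{-1}(\partial_i^2-\xi_i\partial_i).$$

The amplitudes are stationary, so $\int\rho\,d{\bf x}\le1$ for each $\xi$. Define

$${\cal N}=\int\rho^2,\qquad{\cal D}=\int\Big[\sum_i\tau_i^{-1}(\partial_i\rho)^2+\nu\rho^2\Big],\qquad{\cal Z}={\cal N}+T{\cal D}.$$

Then $\dot{\cal N}=-2{\cal D}$. More generally, for a bounded multiplier $g$,

$$\frac d{dt}\int g\rho^2=\int(\partial_tg+{\bf v}\cdot\nabla g)\rho^2-2\sum_i\tau_i^{-1}\int\rho\,\partial_i\rho\,\partial_ig+O({\cal D}\sup|g|). \tag{17}$$

Let ${\cal N}_n$ and ${\cal D}_n$ be the contributions of ring $n$. By Eq. (15), the sum defining $H_n$ in Eq. (7) may be restricted to $m\le N'$. The Gaussian inequality $\|\xi_if\|\le2\|f\|+2\|\partial_if\|$ and the condition $\beta<2-\alpha$ give

$$\int_{\text{ring }n}H_n^2\rho^2\lesssim{\cal N}_n+\tau_n{\cal D}_n. \tag{18}$$

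Call a quantity *$y$-small* if it is at most $Cy{\cal Z}+\dot\Theta$ for some function $\Theta(t)$ with $|\Theta|\le CyT{\cal N}$. Fix $\omega=2^{-k}$, with $k\le N$, and a small number $\delta$. We split ${\cal N}$ into contributions from the core $r\le\omega L_N$, from the strips $|r-L_n|\le\delta L_n$ with $N-k\le n\le N$, and from the regions between the strips. The contribution from beyond the last strip is at most ${\cal D}/\sup\nu$ and is negligible.

Consider first the core. Put $U=r/T(\sqrt{1+r^2})$. Both powers of $r$ in $T(r)$ are below $2$, so $r^{-1}(rU)'\ge c/T_n$ on ring $n$. Using a smooth dyadic partition of unity, write $U=\sum_{n=1}^{N+1}U_n$ for $r\le\frac32L_N$. Here $U_n$ is supported in $[L_{n-2},L_n]$, except for $U_1$, which is supported in $[0,L_1]$. The field

$${\bf V}_n=U_n{\bf e}_r+\nabla^\perp\left[\tfrac14rU_n\sin(4\theta+2\phi_{n+1})\right]$$

has divergence $r^{-1}(rU_n)'$ and radial component $2U_n\sin^2(2\theta+\phi_{n+1})$.

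This field is a combination of the two velocity modes of octave $n+1$. The coefficient of the $B$-mode is $rU_n\sin(2\theta+\phi_{n+1})/[L_{n+1}^{1+h}F(r/L_{n+1})]$. The remainder is tangential, and it is a multiple of the $A$-mode because $F'(x)\ge x/2$ for $x\le1/2$. Thus $\sum_n{\bf V}_n=\sum_ig_i({\bf x}){\bf u}_i$, where on ring $n$

$$|g_i|+r|\nabla g_i|\lesssim t_n/T_n\le1/2 .$$

Take $g=\sum_ig_i\sin\xi_i$ in Eq. (17). Since $\langle\xi\sin\xi\rangle=e^{-1/2}$,

$${\bf v}\cdot\nabla g=e^{-1/2}\sum_n{\rm div}{\bf V}_n+\sum_i(\xi_i\sin\xi_i-e^{-1/2})\,{\bf u}_i\cdot\nabla g_i+\sum_i\sin\xi_i\,({\bf v}-\xi_i{\bf u}_i)\cdot\nabla g_i .$$

In the last two sums, the $i$th term depends on $\xi_i$ only through a function of zero mean and at most linear growth. Such a function equals $(\xi_i-\partial_i)G(\xi_i)$ with $G$ bounded. We integrate by parts in $\xi_i$ and use Eq. (18). On ring $n$ these terms then contribute $O(\sqrt{{\cal D}_n{\cal N}_n/T_n}+{\cal D}_n)$, because $\tau_n\le T_n$.

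The second term on the right of Eq. (17) obeys the same bound, because $t_n^2/\tau_n\le T_n$. The region $r>\frac32L_N$ is controlled by the term $\nu\rho^2$ in ${\cal D}$. Therefore

$$\sum_{n\le N}{\cal N}_n/T_n\le C{\cal D}+C\frac d{dt}\int g\rho^2. \tag{19}$$

Since $T_{N-k}\lesssim\omega^zT$, the contribution of the core is $\omega^z$-small.

For the other two estimates we use units in which $L_n=t_n=1$. In these units $T\ge\tau_n+1/\tau_n$. Hence ${\cal D}$, $\tau_n{\cal D}$ and $\sqrt{{\cal DN}/\tau_n}$ are all at most ${\cal Z}$.

Consider next the strip around $r=1$, and let $\eta=\delta^{1/5}$. Smoothing ${\bf v}^>$ in time gives an approximation $\tilde v_r$ of the radial velocity with $|v_r-\tilde v_r|\le\eta$ and $|\partial_t\tilde v_r|\lesssim\eta^{-2}$, by Eq. (15). The radial velocity is continuous across the circle, with Lipschitz constant $O(H_n)$.

Take $g=G_1(r)G_2(\tilde v_r/\eta)$ in Eq. (17). Here $G_1$ is bounded and supported in $[\frac34,\frac32]$, with $G_1'\ge c/\delta$ on the strip and $G_1'\ge-C$ everywhere. The function $G_2$ is smooth, odd and nondecreasing; it vanishes on $[0,2]$ and equals $1$ on $[3,\infty)$.

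The main term in Eq. (17) is $\int G_1'v_rG_2\rho^2$. The product $v_rG_2$ is nonnegative, and it is at least $2\eta$ where $|\tilde v_r|\ge3\eta$. The negative part of the main term and all the other terms are $O(\eta^{-3}{\cal Z})$. So the part of the strip with $|\tilde v_r|\ge3\eta$ is $\delta\eta^{-4}$-small.

At each point of the strip, $\tilde v_r$ is an affine function of $B_{n+1}$ and $B_{n+2}$. By Eq. (15), one of the two slopes has modulus at least $c\omega$. The condition $|\tilde v_r|<3\eta$ thus confines that amplitude to an interval of length $O(\eta/\omega)$. The one-dimensional inequality $\sup_\xi f^2e^{-\xi^2/2}\lesssim\|f\|^2+\|f'\|^2$ bounds the corresponding contribution by $C(\eta/\omega){\cal Z}$. Each strip is therefore $(\delta^{1/5}/\omega)$-small.

Consider finally the part of ring $n$ between the strips. Let $\chi(r)$ equal $1$ there and vanish within a distance $\delta/4$ of the boundary circles, with $|\nabla\chi|\lesssim1/\delta$. In this estimate $i$ runs over the three modes $A_{n+1},B_{n+1},B_{n+2}$. By Eq. (15) their velocities span the plane. The vectors ${\bf c}_i=(\sum_j{\bf u}_j\otimes{\bf u}_j)^{-1}{\bf u}_i$ satisfy $\sum_i{\bf u}_i\otimes{\bf c}_i=1$ and $|{\bf c}_i|+|\nabla{\bf c}_i|\lesssim\omega^{-C}$.

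We average over these three amplitudes with the Mehler operator ${\cal M}f(\xi)=\langle f(\sqrt{1-\delta^2}\,\xi+\delta\xi')\rangle_{\xi'}$, where $\xi'$ is standard Gaussian. It is a contraction and commutes with $S$. Expansion in Hermite polynomials and Gaussian integration by parts give

$$\|f-{\cal M}f\|\lesssim\delta\sum_i\|\partial_if\|,\qquad\|\partial_i{\cal M}f\|\le\min(\|\partial_if\|,\ \|f\|/\delta),$$

$${\cal M}(\xi_if)=\sqrt{1-\delta^2}\,\xi_i{\cal M}f+\delta^2{\cal M}\partial_if .$$

Let $\bar\rho=\chi{\cal M}\rho$, and let $\bar{\bf v}$ be ${\bf v}$ with the three amplitudes multiplied by $\sqrt{1-\delta^2}$. Then

$$\begin{aligned}(\partial_t+\bar{\bf v}\cdot\nabla-S)\bar\rho&=f+{\rm div}\,{\bf j},\\(\partial_t+\bar{\bf v}\cdot\nabla-S+\tau_i^{-1})\partial_i\bar\rho&=-\sqrt{1-\delta^2}\,{\bf u}_i\cdot\nabla\bar\rho+\partial_if+{\rm div}\,\partial_i{\bf j},\end{aligned} \tag{20}$$

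where $f=\nabla\chi\cdot{\cal M}({\bf v}\rho)$ and ${\bf j}=-\delta^2\chi\sum_i{\bf u}_i{\cal M}\partial_i\rho$. The norms of $f$, $\partial_if$, ${\bf j}$ and $\partial_i{\bf j}$ are at most $C\sqrt{\cal Z}$ times $\delta^{-1}$, $\delta^{-2}$, $\delta^2$ and $\delta$, respectively.

Let $\Phi$ be a standard radial mollifier supported in $|{\bf x}|\le\delta^3$, and define ${\bf K}f=\nabla(-\Delta)^{-1}(f-\Phi*f)$. The kernel of ${\bf K}$ vanishes for $|{\bf x}|>\delta^3$. It is $O(1/|{\bf x}|)$, and its gradient is $O(1/|{\bf x}|^2)$. Hence $\|{\bf K}\|\lesssim\delta^3$, while $\nabla{\bf K}$ is a bounded Fourier multiplier. Inside the ring the commutator $[\bar{\bf v}\cdot\nabla,{\bf K}]$ has a kernel $O(H_n/|{\bf x}-{\bf x}'|)$, so its norm at fixed $\xi$ is $O(H_n\delta^3)$.

Now differentiate $\Theta=-\sum_i(\partial_i\bar\rho,\ {\bf c}_i\cdot{\bf K}\bar\rho)$, which satisfies $|\Theta|\lesssim\omega^{-C}\delta^2{\cal N}$. The term ${\bf u}_i\cdot\nabla\bar\rho$ in Eq. (20) contributes $\sqrt{1-\delta^2}$ times

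$$(\nabla\bar\rho,{\bf K}\bar\rho)=\|\bar\rho\|^2-(\bar\rho,\Phi*\bar\rho).$$

Up to a common factor $C\omega^{-C}$, the other contributions are bounded as follows.

- The two transport terms combine into the commutator and a term containing $\bar{\bf v}\cdot\nabla{\bf c}_i$. By the inequality used in Eq. (18), they give $\delta^3{\cal Z}$.
- The terms containing $S$ give $\delta^2{\cal D}$ after an integration by parts in $\xi$.
- The term containing $\tau_i^{-1}$ gives $\delta^3\sqrt{{\cal DN}/\tau_n}$.
- The source terms give $\delta{\cal Z}$, once the divergences are moved onto ${\bf K}$ and ${\bf c}_i$.

Moreover, $\|\chi\rho-\bar\rho\|^2\lesssim\delta^2{\cal Z}$. In the original units, the bound $\int\rho\,d{\bf x}\le1$ gives $(\bar\rho,\Phi*\bar\rho)\lesssim\delta^{-6}L_n^{-2}$. Apart from this last term, $\|\chi\rho\|^2$ is therefore $\omega^{-C}\delta$-small.

We choose $\delta$ to be a sufficiently high fixed power of $\omega$ and add the $O(k)$ contributions. For $k$ above a fixed $k_0$, the small multiple of ${\cal N}$ on the right can be absorbed. This leaves

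$${\cal N}\le C\omega^zT{\cal D}+\dot\Theta+C\omega^{-d}L_N^{-2},\qquad|\Theta|\le C\omega^zT{\cal N}, \tag{21}$$

with a fixed $d\ge2$. Integrate Eq. (21) over a time $C'\omega^zT$ with $C'$ large, and use $\dot{\cal N}=-2{\cal D}\le0$. The result is

$${\cal N}(s+C'\omega^zT)\le\tfrac12{\cal N}(s)+C\omega^{-d}L_N^{-2}. \tag{22}$$

For large $C''$, the quantity $L_N^2{\cal N}$ thus falls from $C''2^{d(k+1)}$ to $C''2^{dk}$ within a time $O(2^{-zk}T)$. Initially it is below $C''2^{dN}$. Summing these times from $N$ down to $k$ shows that the level $C''2^{dk}$ is reached after a time $O(2^{-zk}T)$. This proves Eq. (16); for $N\le k_0$ the bound follows already from ${\cal N}\le{\cal N}(0)$.

We can now prove (A) and (B). Take $N=n_0+k$, with $k$ fixed and so large that $P(\sigma_N\le t)$ is small by Eq. (13) or (14). The condition on the phases in Eq. (15) fails with probability $O(1/Q)$. The conditions on ${\bf v}^>$ hold with probability tending to one for $N'\to\infty$, because the octaves enter with geometrically decreasing weights. When Eq. (15) holds, Eq. (16) and the Cauchy-Schwarz inequality bound the conditional probability of $\{r(t)<\ell/K,\ \sigma_N>t\}$ by $C/K$. Hence, for $K$ large,

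$$P\left(\ell/K\le r(t)\le K\ell\right)\ge1-\varepsilon . \tag{23}$$

This is (A), and it implies $\langle r^q\rangle\ge c\ell^q$. For $\beta\le1-h$, summing Eq. (13) over the rings with large $p$ gives $\langle r^q\rangle\le C\ell^q$. This proves (B).

**The fourth step** shows that Eq. (14) is sharp up to the ballistic distance. *If $\beta\ge1-h$, and both $\ell$ and $\Lambda/\ell$ are sufficiently large, then*

$$P\left(r(t)\ge c\Lambda\right)\ge c\,(\ell/\Lambda)^{\kappa+\varepsilon}. \tag{24}$$

Take $\mu$ from Eqs. (10) and (11), and set $N=n_0$ and $N'=N+2$. Choose a small constant $\eta$ and a large constant $K$, and put $r_*=KL_{N'}$. Then choose $J$, with $J-N$ a large constant, such that $r_*\le\eta L_J$.

Let ${\cal G}_1$ be the event in Eq. (11) for the initial amplitudes and phases of the octaves $n>J$. Lengths are rescaled by $L_J$, and the outer radius is a large constant multiple of $\Lambda$. Then $P({\cal G}_1)\ge c(\ell/\Lambda)^{\kappa+\varepsilon}$. Denote by $\psi_*$ and ${\bf v}_*$ the field of these octaves frozen at time zero, and put $w_*(r)=L_J^{h-1}w(r/L_J)$.

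Let ${\cal G}_2$ be the event that the following three conditions hold, with Hölder norms taken in the variable $s/t\in[0,1]$.

- In every octave $n>J$, the noise part $\xi_i(s)-e^{-s/\tau_i}\xi_i(0)$ has $C^{1/3}$ norm at most $2^{-\beta(n-N)/4}$.
- The amplitudes of the octaves $N'<n\le J$ stay below a small constant, and their $C^{1/3}$ norms are below a large constant.
- The phases satisfy Eq. (15) with a large $Q$.

The mean norm of the noise part is $O(2^{-\beta(n-N)/2})$. The second condition involves a fixed number of processes, whose correlation times are comparable to $t$. Hence $P({\cal G}_2)\ge c_1>0$. The events ${\cal G}_1$ and ${\cal G}_2$ are independent. On their intersection Eq. (15) holds with a fixed $Q$. If $J-N$ is large enough and the small constant is small enough, we also have

$$|{\bf v}(s)-{\bf v}_*|\le\eta\,rw_*(r),\qquad s\le t, \tag{25}$$

from $r=L_{N'}$ to the outer radius. The speed in this range is $O(r^h)$, so the outer radius cannot be reached by time $t$.

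Define the outgoing channel as the set where $|\psi_*|\le\frac12\mu r^2w_*$ and ${\bf v}_*$ points outwards. There the condition $|b|-|a|>\mu$ forces ${\rm Im}(be^{2i\theta})\ge\mu/2$, so the radial component of ${\bf v}_*$ is at least $\mu rw_*$. By Eq. (25), a particle in the channel obeys

$$\dot r\ge\tfrac12\mu rw_*,\qquad\Big|\frac{d\psi_*}{ds}\Big|\le C\eta(rw_*)^2 .$$

Since $\lambda>1/2$, one has $(r^2w_*)'\ge c\,rw_*$. For small $\eta$, the bound $\frac12\mu r^2w_*$ therefore grows faster than $|\psi_*|$, and the particle never leaves the channel. It passes from $r_*$ to $L_J$ in a time $O(t_J)$, which is much shorter than $t$ when $\Lambda/\ell$ is large. Afterwards $\dot r\ge cr^h$.

Every particle is in the channel when it first reaches $r_*$. Indeed, for $L_{N'}\le r\le r_*$ the flow is a small perturbation of a linear hyperbolic flow. In the unstable and stable coordinates of the latter,

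$$\dot x_\pm=\pm\Omega x_\pm+O(\eta\Omega r),\qquad\Omega\asymp1/t_J . \tag{26}$$

The angle between the two axes is bounded below, because $W(0)$ is bounded and lies in $O_\mu$. Integrating Eq. (26) from the last visit to $r=L_{N'}$ gives $|x_-|\lesssim(K^{-1}+\eta)r_*$. The particle thus arrives close to the unstable axis, and hence inside the channel. Consequently, reaching $r_*$ before $t/2$ implies $r(t)\ge c\Lambda$.

It remains to bound the conditional probability of reaching $r_*$ from below. We first choose a small constant $\delta$ such that

$$P(\sigma_N\le\delta t\mid{\cal G}_1)\le c_1/4. \tag{27}$$

To see that this is possible, take $\delta=2^{-3\beta m}$ and $N\ge3m$, and repeat the proof of Eq. (14) on the rings $N-2m<n\le N-m$. The conditioning concerns only the octaves $n>J$, and it ensures $H_{J+1}(0)\le C$. It therefore preserves the bounds on $\Delta_n$, and it changes the initial polygon on these rings by $O(\lambda^m)$ in $L^p$. The left side of Eq. (27) is then at most $p_m(-\mu)+o(1)$, which tends to zero as $m$ grows.

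By Eq. (27) and Markov's inequality, there is a set of given data in ${\cal G}_1\cap{\cal G}_2$, of probability at least $\frac12c_1P({\cal G}_1)$, for which $\rho$ has mass at least $1/2$ at time $\delta t$. Fix such data. Equation (16) gives $\int\rho^2\le C_0L_N^{-2}$ at this time. The truncated density $\rho'=\min(\rho,4C_0L_N^{-2})$ therefore has mass at least $1/4$. Since $\int\rho'd{\bf x}\le1$, we have $\int\rho'd{\bf x}\ge1/8$ on a set of $\xi$ of Gaussian measure at least $1/8$.

Fix a large $j$. We require the amplitudes of the octaves $N-j<n\le N'$ to stay so small during $[t/4,t/2]$ that Eq. (26) holds down to $r=L_{N-j}$. Outside a set of $\xi(\delta t)$ of measure $1/16$, this event has conditional probability at least $c(j)>0$.

On this event, consider a particle with $r\ge CL_{N-j}$ at time $3t/8$. If $|x_+|\ge|x_-|$, then Eq. (26) preserves this inequality and makes $|x_+|$ grow exponentially. In the opposite case $|x_-|$ grows exponentially backwards in time. Since $\Omega t$ is large, in both cases the particle is at $r\ge r_*$ at some time in $[t/4,t/2]$.

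Given $\xi(\delta t)$, the later amplitudes are independent of the past, and they transport $\rho'$ by an area-preserving map. The mass found in the disc $r<CL_{N-j}$ at time $3t/8$ is thus $O(4^{-j})$, which is less than $1/16$ for large $j$. The conditional probability of reaching $r_*$ before $t/2$ is therefore at least $c(j)/256$. This proves Eq. (24).

We now collect the bounds for $\beta\ge1-h$. For the upper bound on a moment we sum over the rings, using Eq. (14) up to the radius $\Lambda(\Lambda/\ell)^\varepsilon$ and Eq. (12), with large $p$, beyond it. For the lower bound we use Eq. (23) if $q\le\kappa$ and Eq. (24) if $q>\kappa$. The two bounds agree:

$$\langle r^q(t)\rangle=\ell^q\,(\Lambda/\ell)^{(q-\kappa)_++o(1)}\qquad\text{as }\ell\to\infty,\ \Lambda/\ell\to\infty. \tag{28}$$

For $\beta>1-h$ one has $\ell\asymp t^{1/\beta}$, and Eq. (28) is (C). For $\beta=1-h$ and $Ps\ge1$, the ratio $\Lambda/\ell$ is of order $Ps^{1/(1-h)}$ and all the estimates used are uniform in $Ps$. Equation (28) with $q=2$ is then (D).

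In summary, the time needed to reach a separation $r$ in the flow (1) is of the order of the sum of the diffusion time $r^2/(v^2\tau)$ and the lifetime $\tau$ of the structures. Long-lived structures slow the typical pair down. Only a fraction $(\ell/\Lambda)^{\kappa+o(1)}$ of the pairs finds an open channel to the ballistic distance. For $\alpha=2/3$ the exponent of $R^2(t)$ is

$$\gamma=\frac{2}{4/3-\beta}\quad(0\le\beta\le2/3),\qquad\gamma=3-\min(\kappa,2)\left(\frac32-\frac1\beta\right)\quad(2/3<\beta<4/3).$$

The Kolmogorov flow is thus the unique maximum of $\gamma(\beta)$, and its Richardson constant decays as $Ps^{-(3/2)\min(\kappa,2)+o(1)}$ in the frozen limit. Both effects concern $Ps(r)\gg1$. The runs in Fig. 1 of Ref. [2] that show a plateau at $\gamma=3$ have nominal values $Ps(r)\le0.15$, and so do not test this regime.

We have not evaluated $\kappa$ beyond Eq. (3); in particular, we have not decided whether $\kappa<2$. The proofs apply to the two-dimensional flow (1). The trapping argument rests on the stream function and makes no claim about three-dimensional flows.

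---

[1] L. F. Richardson, Proc. R. Soc. London A **110**, 709 (1926).

[2] I. M. Sokolov, *Two-particle dispersion in model velocity fields*, arXiv:chao-dyn/9911006.

[3] G. Boffetta, A. Celani, A. Crisanti and A. Vulpiani, *Pair dispersion in synthetic fully developed turbulence*, arXiv:chao-dyn/9807026.

[4] M. Chaves, K. Gawędzki, P. Horvai, A. Kupiainen and M. Vergassola, *Lagrangian dispersion in Gaussian self-similar velocity ensembles*, arXiv:nlin/0303031.

[5] A. V. Gruzinov, M. B. Isichenko and Ya. L. Kalda, Zh. Eksp. Teor. Fiz. **97**, 476 (1990).

[6] A. C. Fannjiang, *Invariance principle for inertial-scale behavior of scalar fields in Kolmogorov-type turbulence*, arXiv:math-ph/0209007.

[7] E. Hess-Childs and K. Rowan, arXiv:2508.00115.

[8] C. Fefferman and S. Mayboroda, arXiv:2611.07694.

[9] M. Colombo, E. Hess-Childs and K. Rowan, arXiv:2608.05931.

[10] E. Luongo and U. Pappalettera, arXiv:2612.40727.

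[11] L. Ambrosio, Invent. Math. **158**, 227 (2004).

[12] F. Aurzada, S. Mukherjee and O. Zeitouni, Ann. Inst. H. Poincaré Probab. Statist. **57**, 1411 (2021).

[13] J. Nash, Amer. J. Math. **80**, 931 (1958).

[14] J. Dolbeault, C. Mouhot and C. Schmeiser, Trans. Amer. Math. Soc. **367**, 3807 (2015).

[15] E. Bouin, J. Dolbeault, S. Mischler, C. Mouhot and C. Schmeiser, Pure Appl. Anal. **2**, 203 (2020).
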